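\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem*{intromain}{Theorem \ref{main}}
\newtheorem*{introgap}{Theorem \ref{gap}}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{example}[lemma]{Example}
\newtheorem{remark}[lemma]{Remark}

\newcommand{\K}{\mathbb K}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Supp}{\operatorname{Supp}}
\newcommand{\In}{\operatorname{In}}
\newcommand{\Int}{\operatorname{Int}}
\newcommand{\Sc}{\mathscr S^{\K}_{\preceq}}
\newcommand{\loc}{_{x_1\cdots x_n}}
\begin{document}

\title[Support of algebraic Laurent series via a recurrence]{Support of algebraic Laurent series via a linear recurrence}
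\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Aroca and Rond on the maximal dual cone of a Laurent series algebraic over the ring of power series in characteristic zero. Such a series satisfies a linear differential equation with respect to a generic Euler derivation, and the theorem is obtained by following the resulting recurrence through the support. The rationality of the cone, due to Aroca, Decaup and Rond, is proved along the way. The gap theorem follows directly from the same recurrence.
\end{abstract}

\keywords{power series rings, support of a Laurent series, rational cones, linear differential equations}

\maketitle

\tableofcontents

\section{Introduction}

This paper concerns the restrictions that algebraicity imposes on the exponents of a Laurent series in several variables. We first recall where the question comes from.

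Let $\K$ be a field of characteristic zero, let $x=(x_1,\ldots,x_n)$, and let $\K(\!(x)\!)$ be the fraction field of $\K[[x]]$. If $\K$ is algebraically closed and $n=1$, the elements algebraic over $\K(\!(x)\!)$ are exactly the Puiseux series. For $n\geq2$ they can still be expanded as series, provided that the exponents are allowed to range over a translate of a strongly convex cone $\sigma$ containing the first orthant \cite{Mc,GP,AR}. For example, $T^2-(x_1^2+x_1x_2)$ has the root
$$x_1\sum_{m\geq0}\binom{1/2}{m}\left(\frac{x_2}{x_1}\right)^m.$$
The series with exponents in a translate of $\sigma\cap\Z^n$ form a ring $\K[[\sigma]]\loc$, but they need not be algebraic. One therefore looks for conditions that the support of an algebraic one must satisfy.

To an algebraic series $\xi$, Aroca and Rond \cite{AR} attach two sets of weights $\tau_0(\xi),\tau_1(\xi)\subset\R_{>0}^n$ (see Definition \ref{taudef}). It turns out that a weight $\omega$ lies in $\tau_0(\xi)$ when $\omega\cdot\alpha$ tends to $+\infty$ on the support of $\xi$, and in $\tau_1(\xi)$ when $\omega\cdot\alpha$ is not bounded below there. Their main theorem \cite[Theorem 5.13]{AR} describes the remaining weights:

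\begin{intromain}
Let $\xi\in\K[[\sigma]]\loc\setminus\K[[x]]\loc$ be algebraic over $\K[[x]]$. Then $\R_{>0}^n\setminus(\tau_0(\xi)\cup\tau_1(\xi))$ is not empty. For each $\omega$ in this set there is a Laurent polynomial $p$ such that the initial part $\In_\omega(\xi+p)$ has infinite support.
\end{intromain}

In geometric terms, some hyperplane contains infinitely many exponents of $\xi$ and leaves only finitely many strictly on one of its sides. From this they deduce a second result \cite[Theorem 6.4]{AR}:

\begin{introgap}[Gap Theorem]
Let $\xi$ be as above and let $\omega\in\Int(\sigma^\vee)$. Then the differences between consecutive elements of $\{\omega\cdot\alpha\mid\alpha\in\Supp(\xi)\}$ are bounded.
\end{introgap}

The proof in \cite{AR} uses a theorem of Rayner \cite{Ra} to construct an algebraically closed field for each of a family of orders on $\R^n$. It then compares the roots of the minimal polynomial of $\xi$ in all these fields, by an induction involving a compactness argument at each step. Aroca, Decaup and Rond \cite{ADR} later showed that the non-negative weights bounded below on the support form a rational cone, and proved the statement on initial parts for the positive weights in its boundary. They use the same fields, together with the compactness of the space of orders \cite{EI}. For integral series they note that the rationality can also be obtained from the toric Abhyankar--Jung theorem \cite{GP}.

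Our proof needs none of these tools, and never considers the other roots of the minimal polynomial. We choose an Euler derivation whose eigenvalues on distinct monomials are distinct. Then $\xi$ satisfies a linear differential equation for this one derivation, and each coefficient of the associated recurrence vanishes at only finitely many exponents. Outside these exponents the recurrence leads from one point of the support to another, and the theorems follow by repeating this step. Apart from this we use only Dickson's lemma and basic convexity.

Several ingredients come from earlier work. The fact that algebraic series satisfy linear differential equations is classical \cite{St,Li}. It is used in \cite{AR} for a one-variable series extracted by means of Theorem \ref{main} and, in a remark, for series algebraic over $\K[x]$. Buchacher \cite{Bu} uses it to test whether a support lies in a given cone. Newton polyhedra of linear differential operators appear in \cite{AC}, and Euler derivations are a standard tool for series with real exponents \cite{GS,CF}. Writing the cone of weights as a union of cones from a finite cover of the orthant, and using a finitely generated monoid to see that the weights of the support are discrete, are ideas of \cite{ADR}. Our contribution is to obtain the cover and the monoids at once from a single recurrence (Lemmas \ref{recurrence} and \ref{descent}).

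Section \ref{cones} fixes the notation, and Section \ref{rec} establishes the recurrence. Theorem \ref{main} is proved in Section \ref{dual}. Theorem \ref{gap} is proved in Section \ref{gaps}, independently of Theorem \ref{main}.

\section{Polyhedral cones and orders}\label{cones}

A \textbf{polyhedral cone} is the set of non-negative linear combinations of finitely many vectors of $\R^n$. It is \textbf{rational} if these vectors can be taken in $\Z^n$, and \textbf{strongly convex} if it contains no line. The \textbf{dual} of a cone $C$ is
$$C^\vee=\{\omega\in\R^n\mid\omega\cdot u\geq0\text{ for all }u\in C\}.$$
We write $e_1,\ldots,e_n$ for the standard basis and $\Int$ for the interior in $\R^n$. We use the following standard facts (see \cite[\S1.2]{Fu} for the first).
\begin{itemize}
\item[i)] For a polyhedral cone $C$ we have $C^{\vee\vee}=C$, and $C^\vee$ is rational if $C$ is. The cone $C$ is strongly convex if and only if $\Int(C^\vee)\neq\emptyset$. Each $\omega\in\Int(C^\vee)$ is positive on $C\setminus\{0\}$.
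\item[ii)] A convex set with non-empty interior lies in the closure of its interior.
\item[iii)] (Dickson's lemma) Every $B\subset\Z_{\geq0}^n$ has a finite subset $B_0$ such that $B\subset B_0+\Z_{\geq0}^n$.
\end{itemize}

Throughout the paper, $\K$ is a field of characteristic zero and $\sigma$ is a strongly convex polyhedral cone containing $\R_{\geq0}^n$. The \textbf{support} of a Laurent series $\xi=\sum_{\alpha\in\Z^n}\xi_\alpha x^\alpha$ is $\Supp(\xi)=\{\alpha\mid\xi_\alpha\neq0\}$. If $\omega\cdot\alpha$ has a minimum on $\Supp(\xi)$, the sum of the terms attaining it is the \textbf{initial part} $\In_\omega(\xi)$.

We denote by $\K[[\sigma]]\loc$ the ring of Laurent series supported in $\gamma+\sigma$ for some $\gamma\in\Z^n$. Each coefficient of a product in this ring is a finite sum. The ring is a domain, since for $\omega\in\Int(\sigma^\vee)$ the initial parts are Laurent polynomials and are multiplicative.

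Orders are needed only to state the theorem in its original form. For $u_1,\ldots,u_s\in\R^n$, the relation $\leq_{(u_1,\ldots,u_s)}$ on $\R^n$ compares the vectors $(u_1\cdot\alpha,\ldots,u_s\cdot\alpha)$ lexicographically. If the $u_i$ span $\R^n$, it is called a \textbf{continuous order}. The non-negative elements of such an order $\preceq$ form a convex cone containing no line. The order is \textbf{positive} if this cone contains $\R_{\geq0}^n$, and it \textbf{refines} $\leq_\omega$ if $0\preceq u$ implies $0\leq\omega\cdot u$. An order refining $\leq_\omega$ with $\omega\in\R_{>0}^n$ is automatically positive.

For a continuous positive order $\preceq$, let $\Sc$ be the ring of series supported in a set $(\gamma+C)\cap\frac1k\Z^n$, where $\gamma\in\Z^n$, $k\in\Z_{>0}$ and $C$ is a $\preceq$-non-negative rational cone.

\begin{definition}[{\cite[Section 5]{AR}}]\label{taudef}
Let $\xi\in\K[[\sigma]]\loc$ be algebraic over $\K[[x]]$, with minimal polynomial $P\in\K[[x]][T]$. A vector $\omega\in\R_{>0}^n$ belongs to $\tau_0(\xi)$ if $\xi$ is a root of $P$ in $\Sc$ for every continuous order $\preceq$ refining $\leq_\omega$. It belongs to $\tau_1(\xi)$ if this holds for no such order.
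\end{definition}

If $\xi\in\Sc$, then $P(\xi)$ is computed by the same finite sums in $\Sc$ as in $\K[[\sigma]]\loc$. So ``$\xi$ is a root of $P$ in $\Sc$'' just means $\xi\in\Sc$.

\section{A recurrence on the support}\label{rec}

From now on $\xi\in\K[[\sigma]]\loc$ is algebraic over $\K[[x]]$, and $S=\Supp(\xi)$. Algebraicity is used only through the following lemma.

\begin{lemma}\label{recurrence}
There exist a non-empty set $B\subset\Z_{\geq0}^n$ and finite sets $F_\beta\subset\Z^n$, for $\beta\in B$, with the following property. For every $\beta\in B$ and every $\alpha\in S\setminus F_\beta$, there is $\beta'\in B\setminus\{\beta\}$ such that
$$\alpha+\beta-\beta'\in S.$$
\end{lemma}

\begin{proof}
Replace $\K$ by $\K(t)$, where $t$ is a new indeterminate. This affects neither $S$ nor the algebraicity of $\xi$. Since the characteristic is zero, the additive map
$$\lambda:\Z^n\longrightarrow\K,\qquad\lambda(\alpha)=\alpha_1t+\alpha_2t^2+\cdots+\alpha_nt^n,$$
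is injective. The formula $\theta\left(\sum c_\alpha x^\alpha\right)=\sum\lambda(\alpha)c_\alpha x^\alpha$ defines a derivation of $\K[[\sigma]]\loc$. It extends to the fraction field and preserves $L=\K(\!(x)\!)$.

Let $P$ be the minimal polynomial of $\xi$ over $L$, and let $P^\theta$ be obtained by applying $\theta$ to its coefficients. Then $P^\theta(\xi)+P'(\xi)\,\theta\xi=0$ and $P'(\xi)\neq0$. So $\theta$ preserves $L(\xi)$, which has finite dimension $d$ over $L$. Hence there are $a_0,\ldots,a_d\in\K[[x]]$, not all zero, such that
\begin{equation}\label{ode}
a_0\xi+a_1\theta\xi+\cdots+a_d\theta^d\xi=0.
\end{equation}
Write $\sum_ia_iZ^i=\sum_\beta x^\beta q_\beta(Z)$ with $q_\beta\in\K[Z]$, and set
$$B=\{\beta\in\Z_{\geq0}^n\mid q_\beta\neq0\},\qquad F_\beta=\{\alpha\in\Z^n\mid q_\beta(\lambda(\alpha))=0\}.$$
For $\beta\in B$, the set $F_\beta$ has at most $d$ elements because $\lambda$ is injective.

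Let $\beta\in B$ and $\alpha\in S\setminus F_\beta$. The coefficient of $x^{\alpha+\beta}$ in \eqref{ode} is the finite sum
$$\sum_{\substack{\alpha'\in S,\ \beta'\in B\\ \alpha'+\beta'=\alpha+\beta}}q_{\beta'}(\lambda(\alpha'))\,\xi_{\alpha'}=0.$$
The term indexed by $(\alpha,\beta)$ is not zero, so the sum has another term.
\end{proof}

We fix such sets $B$ and $F_\beta$, and a finite $B_0\subset B$ with $B\subset B_0+\Z_{\geq0}^n$. For $\beta\in B_0$, let $M_\beta$ be the monoid and $\sigma_\beta$ the rational cone generated by the vectors
$$e_1,\ldots,e_n\quad\text{and}\quad\beta'-\beta\quad(\beta'\in B_0).$$
Then $\beta'-\beta\in M_\beta$ for every $\beta'\in B$, and
$$\sigma_\beta^\vee=\{\omega\in\R_{\geq0}^n\mid\omega\cdot\beta\leq\omega\cdot\beta'\text{ for all }\beta'\in B_0\}.$$
These finitely many closed cones cover $\R_{\geq0}^n$, and they still do so after we discard those with empty interior. Thus, if $V$ is the set of $\beta\in B_0$ such that $\sigma_\beta$ is strongly convex, we have
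\begin{equation}\label{cover}
\R_{\geq0}^n=\bigcup_{\beta\in V}\sigma_\beta^\vee.
\end{equation}
Finally, we put $S(\omega,k)=\{\alpha\in S\mid\omega\cdot\alpha\leq k\}$ and
\begin{align*}
U&=\{\omega\in\R_{>0}^n\mid S(\omega,k)\text{ is finite for all }k\in\R\},\\
V_0&=\{\beta\in V\mid\sigma_\beta^\vee\cap U\neq\emptyset\}.
\end{align*}

\begin{lemma}\label{descent}
If $\beta\in V_0$, then $S\subset F_\beta+M_\beta$. In particular $S\subset\gamma+\sigma_\beta$ for some $\gamma\in\Z^n$.
\end{lemma}

\begin{proof}
Take $\omega\in\sigma_\beta^\vee\cap U$ and $\alpha^{(0)}\in S$. As long as $\alpha^{(j)}\notin F_\beta$, Lemma \ref{recurrence} provides $\alpha^{(j+1)}\in S$ with
$$\alpha^{(j)}-\alpha^{(j+1)}\in M_\beta\setminus\{0\}.$$
These points are pairwise distinct, because $\sigma_\beta$ is strongly convex. They all lie in the finite set $S(\omega,\omega\cdot\alpha^{(0)})$, because $\omega\in\sigma_\beta^\vee$. So the sequence reaches $F_\beta$, and $\alpha^{(0)}\in F_\beta+M_\beta$. For the last assertion, choose $\gamma$ with $F_\beta\subset\gamma+\Z_{\geq0}^n$.
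\end{proof}

\section{The maximal dual cone}\label{dual}

As in \cite{ADR}, we consider the convex cone
$$\tau=\{\omega\in\R_{\geq0}^n\mid\omega\cdot\alpha\text{ is bounded below on }S\}.$$
It contains $\sigma^\vee$, so its interior is not empty.

\begin{proposition}\label{structure}
We have $\tau=\bigcup_{\beta\in V_0}\sigma_\beta^\vee$ and $U=\Int(\tau)$. In particular $\tau$ is closed.
\end{proposition}

\begin{proof}
Let $W=\bigcup_{\beta\in V_0}\sigma_\beta^\vee$. This set is closed, and $W\subset\tau$ by Lemma \ref{descent}. The open set $\R_{>0}^n\setminus\bigcup_{\beta\in V\setminus V_0}\sigma_\beta^\vee$ contains $U$ by the definition of $V_0$, and lies in $W$ by \eqref{cover}. Hence $U\subset\Int(W)\subset\Int(\tau)$.

Conversely, let $\omega\in\Int(\tau)$, and take $\varepsilon>0$ with $\omega\pm\varepsilon e_i\in\tau$ for all $i$. Then each $\omega\cdot\alpha-\varepsilon|\alpha_i|$ is bounded below on $S$. So each $S(\omega,k)$ is bounded, hence finite, and $\omega\in U$.

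Thus $\Int(\tau)=U\subset W$. Since $\tau$ lies in the closure of its interior and $W$ is closed, we get $\tau=W$.
\end{proof}

The next lemma translates Definition \ref{taudef} into these terms. It corresponds to \cite[Lemmas 5.8 and 5.11]{AR}.

\begin{lemma}\label{dictionary}
We have $\tau_1(\xi)=\R_{>0}^n\setminus\tau$ and $\tau_0(\xi)=U$.
\end{lemma}

\begin{proof}
Let $\omega\in\R_{>0}^n$. If $\omega\notin\tau_1(\xi)$, then $S$ lies in a translate of a cone on which $\omega$ is non-negative, so $\omega\in\tau$. Conversely, if $\omega\in\tau$, choose $\beta\in V_0$ with $\omega\in\sigma_\beta^\vee$, and choose $\omega'\in\Int(\sigma_\beta^\vee)$. Then $\sigma_\beta$ is non-negative for the order $\leq_{(\omega,\omega',e_1,\ldots,e_n)}$, so $\omega\notin\tau_1(\xi)$ by Lemma \ref{descent}.

Suppose that $\omega\in U$, and let $\preceq$ be a continuous order refining $\leq_\omega$. Let $\beta$ be the $\preceq$-smallest element of $B_0$. Then $\sigma_\beta$ is $\preceq$-non-negative, so it is strongly convex and $\omega\in\sigma_\beta^\vee$. Thus $\beta\in V_0$, and $\xi\in\Sc$ by Lemma \ref{descent}. This shows that $\omega\in\tau_0(\xi)$.

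Suppose finally that $\omega\in\tau_0(\xi)$, and let $v$ be one of the vectors $\pm e_i$. Then $S$ lies in a translate of a rational cone $C$ that is non-negative for $\leq_{(\omega,v,e_1,\ldots,e_n)}$. Each of the finitely many generators $u$ of $C$ satisfies either $\omega\cdot u>0$, or $\omega\cdot u=0$ and $v\cdot u\geq0$. So for small $\varepsilon>0$ we have $\omega+\varepsilon v\in C^\vee\cap\R_{>0}^n\subset\tau$. By convexity, $\omega\in\Int(\tau)=U$.
\end{proof}

\begin{theorem}\label{main}
Let $\xi\in\K[[\sigma]]\loc\setminus\K[[x]]\loc$ be algebraic over $\K[[x]]$. Then $\R_{>0}^n\setminus(\tau_0(\xi)\cup\tau_1(\xi))$ is not empty. For each $\omega$ in this set there is $p\in\K[x]\loc$ such that
$$\#\Supp(\In_\omega(\xi+p))=\infty.$$
\end{theorem}

\begin{proof}
By Lemma \ref{dictionary}, the set in question is $(\tau\cap\R_{>0}^n)\setminus U$. Suppose that it is empty. By Proposition \ref{structure}, $\tau\cap\R_{>0}^n=U$ is then non-empty, open and closed in $\R_{>0}^n$, hence equal to $\R_{>0}^n$. Being closed, $\tau$ contains $e_1,\ldots,e_n$. So every coordinate is bounded below on $S$, that is, $\xi\in\K[[x]]\loc$. This is a contradiction.

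Now let $\omega\in(\tau\cap\R_{>0}^n)\setminus U$, and choose $\beta\in V_0$ with $\omega\in\sigma_\beta^\vee$. By Lemma \ref{descent},
$$\omega\cdot S\subset\omega\cdot F_\beta+\omega\cdot M_\beta.$$
Here $\omega\cdot F_\beta$ is finite, and $\omega\cdot M_\beta$ is a monoid generated by finitely many non-negative real numbers. Therefore $\omega\cdot S$ has only finitely many elements below any given bound. Since $\omega\notin U$, some value is taken by $\omega\cdot\alpha$ at infinitely many $\alpha\in S$, and there is a smallest such value $k$. Only finitely many $\alpha\in S$ satisfy $\omega\cdot\alpha<k$. Hence
$$p=-\sum_{\omega\cdot\alpha<k}\xi_\alpha x^\alpha$$
is a Laurent polynomial, and $\In_\omega(\xi+p)=\sum_{\omega\cdot\alpha=k}\xi_\alpha x^\alpha$ has infinite support.
\end{proof}

The hyperplane mentioned in the introduction is $\{u\in\R^n\mid\omega\cdot u=k\}$. We have also proved the following result of \cite{ADR}.

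\begin{corollary}
The cone $\tau$ is rational, and $S\subset\gamma+\tau^\vee$ for some $\gamma\in\Z^n$.
\end{corollary}

\begin{proof}
The cone $\tau$ is convex and is a finite union of rational cones, so it is generated by their generators. Choose $\gamma$ with $F_\beta\subset\gamma+\Z_{\geq0}^n$ for all $\beta\in V_0$. By Lemma \ref{descent} and Proposition \ref{structure}, $S\subset\gamma+\bigcap_{\beta\in V_0}\sigma_\beta=\gamma+\tau^\vee$.
\end{proof}

\section{Gap theorem}\label{gaps}

\begin{theorem}\label{gap}
Let $\xi\in\K[[\sigma]]\loc\setminus\K[[x]]\loc$ be algebraic over $\K[[x]]$, and let $\omega\in\Int(\sigma^\vee)$. Let $k(0)<k(1)<\cdots$ be the values of $\omega\cdot\alpha$ for $\alpha\in\Supp(\xi)$. Then there is $C>0$ such that $k(i+1)\leq k(i)+C$ for all $i\geq0$.
\end{theorem}

\begin{proof}
Since $\omega\in\Int(\sigma^\vee)$, the coordinates of $\omega$ are positive and the sets $S(\omega,k)$ are finite. Since $\xi\notin\K[[x]]\loc$, some coordinate, say the first, is not bounded below on $S$. Let $\beta$ and $\alpha^{(i)}$ be the lexicographically smallest elements of $B$ and of $S(\omega,k(i))$ respectively. The first coordinate of $\alpha^{(i)}$ tends to $-\infty$, so $\alpha^{(i)}\notin F_\beta$ for large $i$.

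For such $i$, Lemma \ref{recurrence} gives $\beta'\in B\setminus\{\beta\}$ with $\alpha'=\alpha^{(i)}+\beta-\beta'\in S$. This point is lexicographically smaller than $\alpha^{(i)}$, so it is not in $S(\omega,k(i))$. As $\omega\cdot\beta'\geq0$, we obtain
$$k(i+1)\leq\omega\cdot\alpha'\leq k(i)+\omega\cdot\beta.$$
The finitely many remaining indices are covered by enlarging the constant.
\end{proof}

\begin{example}
Let $\xi=\sum_{m\geq0}\binom{1/2}{m}(x_2/x_1)^m$ and $\mu=\lambda(-1,1)$. Then
$$2(x_1+x_2)\,\theta\xi-\mu x_2\,\xi=0,$$
so we may take $B=\{(1,0),(0,1)\}$. For $\beta=(1,0)$ we have $F_\beta=\{0\}$, and the sequence in Lemma \ref{descent} runs from $(-m,m)$ to the origin in steps of $(1,-1)$. Here $\tau_0(\xi)=\{0<\omega_1<\omega_2\}$ and $\tau_1(\xi)=\{0<\omega_2<\omega_1\}$. For $\omega_1=\omega_2$ we have $\In_\omega(\xi)=\xi$.
\end{example}

\begin{remark}
Equation \eqref{ode} exists as soon as the partial derivatives of $\xi$ of all orders span a finite-dimensional vector space over $\K(\!(x)\!)$. So Theorems \ref{main} and \ref{gap} hold for all such series, for instance $\exp(x_2/x_1)$, provided that Definition \ref{taudef} is read with the condition $\xi\in\Sc$.

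On the other hand, the method requires characteristic zero, since otherwise no additive map $\Z^n\to\K$ is injective. As observed in \cite{AR}, the algebraic series $\sum_{m\geq0}(x_1/x_2)^{p^m}$ shows that Theorem \ref{gap} fails in characteristic $p>0$.
\end{remark}

\begin{thebibliography}{ADR}

\bibitem[AC]{AC} F. Aroca, J. Cano, \emph{Formal solutions of linear PDEs and convex polyhedra}, J. Symbolic Comput. \textbf{32} (2001), 717--737.

\bibitem[ADR]{ADR} F. Aroca, J. Decaup, G. Rond, \emph{The minimal cone of an algebraic Laurent series}, Math. Ann. \textbf{382} (2022); arXiv:1902.03961.

\bibitem[AR]{AR} F. Aroca, G. Rond, \emph{Support of Laurent series algebraic over the field of formal power series}, Proc. London Math. Soc. \textbf{118} (2019), 577--605; arXiv:1802.07083.

\bibitem[Bu]{Bu} M. Buchacher, \emph{The Newton--Puiseux algorithm and effective algebraic series}, arXiv:2209.00875.

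\bibitem[CF]{CF} J. Cano, P. Fortuny Ayuso, \emph{The rational rank of the support of generalized power series solutions of differential and $q$-difference equations}, arXiv:2406.06115.

\bibitem[EI]{EI} G. Ewald, M.-N. Ishida, \emph{Completion of real fans and Zariski--Riemann spaces}, Tohoku Math. J. \textbf{58} (2006), 189--218.

\bibitem[Fu]{Fu} W. Fulton, \emph{Introduction to toric varieties}, Ann. of Math. Studies 131, Princeton University Press, 1993.

\bibitem[GP]{GP} P. D. Gonz\'alez P\'erez, \emph{Singularit\'es quasi-ordinaires toriques et poly\`edre de Newton du discriminant}, Canad. J. Math. \textbf{52} (2000), 348--368.

\bibitem[GS]{GS} D. Yu. Grigoriev, M. F. Singer, \emph{Solving ordinary differential equations in terms of series with real exponents}, Trans. Amer. Math. Soc. \textbf{327} (1991), 329--351.

\bibitem[Li]{Li} L. Lipshitz, \emph{D-finite power series}, J. Algebra \textbf{122} (1989), 353--373.

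\bibitem[Mc]{Mc} J. McDonald, \emph{Fiber polytopes and fractional power series}, J. Pure Appl. Algebra \textbf{104} (1995), 213--233.

\bibitem[Ra]{Ra} F. J. Rayner, \emph{Algebraically closed fields analogous to fields of Puiseux series}, J. London Math. Soc. (2) \textbf{8} (1974), 504--506.

\bibitem[St]{St} R. P. Stanley, \emph{Differentiably finite power series}, European J. Combin. \textbf{1} (1980), 175--188.

\end{thebibliography}

\end{document}
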